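\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\bE}{\mathbb E}
\newcommand{\bP}{\mathbb P}
\newcommand{\bC}{\mathbb C}
\newcommand{\bR}{\mathbb R}
\newcommand{\bS}{\mathbb S}
\newcommand{\cE}{\mathcal E}
\newcommand{\cI}{\mathcal I}
\newcommand{\cS}{\mathcal S}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\cR}{\mathcal R}
\newcommand{\cW}{\mathcal W}
\newcommand{\bx}{\mathbf x}
\newcommand{\sA}{\mathsf A}
\newcommand{\sB}{\mathsf B}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,{\rm d}}

\title[Large deviations for the logarithmic energy]{Cumulant bounds and large deviations for the logarithmic energy of random zeros on the sphere}
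\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Michelen and Yakir proved a central limit theorem for the logarithmic energy of the zeros of the random elliptic polynomial of degree $n$. We show that the $k$th cumulant of this energy is at most $C^kk!\,n$ for all $k,n\ge2$. This gives a Berry--Esseen bound of order $n^{-1/2}$, Cram\'er tail asymptotics and exponential concentration. We also prove a full large deviation principle at speed $n$. Its rate function is convex, analytic near the mean, grows with slope one, and is finite at every energy above the minimum in Smale's Seventh Problem. Both results rest on a deterministic inequality, which shows that the $k$-point function of the zeros is at most $C^k$ times that of the spherical ensemble.
\end{abstract}
\maketitle

\section{Introduction}
Let $a_0,\ldots,a_n$ be independent standard complex Gaussians and let
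\[
f_n(z)=\sum_{j=0}^n a_j\sqrt{\binom nj}\,z^j
\]
be the elliptic polynomial of degree $n$. Stereographic projection turns its zeros $\zeta_1,\ldots,\zeta_n$ into a rotation invariant point process on the unit sphere $\bS^2\subset\bR^3$.

\subsection{Logarithmic energy}
We study the random variable
\[
\cE_n=-\sum_{i\ne j}\log\|\zeta_i-\zeta_j\|_{\bR^3}.
\]
By a theorem of B\'etermin and Sandier \cite{BS}, the least energy of $n$ points on $\bS^2$ is
\begin{equation}\label{eq:min}
\cE_n^{\sf min}=\Big(\frac12-\log2\Big)n^2-\frac12n\log n+C_{\sf min}n+o(n)
\end{equation}
for a constant $C_{\sf min}\le-0.0556\ldots$. Proofs that this upper bound is the true value have recently been announced, see \cite{OAI}; we will not need them. Smale's Seventh Problem is to come within $O(\log n)$ of $\cE_n^{\sf min}$ in polynomial time. Armentano, Beltr\'an and Shub \cite{ABS} found that the random zeros come within $O(n)$ on average:
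\begin{equation}\label{eq:mean}
\bE[\cE_n]=\Big(\frac12-\log2\Big)n^2-\frac12n\log n-\Big(\frac12-\log2\Big)n.
\end{equation}
Michelen and Yakir \cite[Theorem 1.1]{MY} then proved that ${\sf Var}[\cE_n]=c_*n(1+o(1))$ for a positive constant $c_*\approx0.0907$, and that $(\cE_n-\bE[\cE_n])/\sqrt{c_*n}$ is asymptotically standard Gaussian. They show that each fixed cumulant $s_k(\cE_n)$, $k\ge2$, is $O_k(n)$. The dependence on $k$ is not controlled, so the argument gives no rate of convergence, and its tail bounds at distance $T\sqrt n$ from the mean are $O_A(T^{-A})$.

\subsection{Main results}
Our first result controls all the cumulants at once. Let $\Phi$ be the standard normal distribution function.

\begin{theorem}\label{thm:main}
There is a constant $C$ such that for all $n,k\ge2$,
\[
\big|{\sf Var}[\cE_n]-c_*n\big|\le C,\qquad |s_k(\cE_n)|\le C^k\,k!\,n,
\]
and
\[
\sup_{T\in\bR}\Big|\bP\Big(\frac{\cE_n-\bE[\cE_n]}{\sqrt{c_*n}}\le T\Big)-\Phi(T)\Big|\le\frac C{\sqrt n}.
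\]
\end{theorem}

\begin{corollary}\label{cor:tails}
There are constants $c,C>0$ such that for all $n\ge2$ and $T\ge0$,
\[
\bP\big(|\cE_n-\bE[\cE_n]|\ge T\sqrt n\big)\le2\exp\big(-c\min\{T^2,T\sqrt n\}\big).
\]
For large $n$ and $0\le T\le c\sqrt n$ we also have
\[
\bigg|\log\frac{\bP\big(\pm(\cE_n-\bE[\cE_n])\ge T\sqrt{c_*n}\big)}{1-\Phi(T)}\bigg|\le C\,\frac{1+T^3}{\sqrt n}.
\]
\end{corollary}

Cumulants describe deviations only up to a small multiple of $n$. Our second result covers all deviations of order $n$, down to the minimal energy. Put
\[
\xi_{\sf min}=\lim_{n\to\infty}\frac{\cE_n^{\sf min}-\bE[\cE_n]}n=C_{\sf min}+\frac12-\log2<0.
\]

\begin{theorem}\label{thm:ldp}
There is a convex function $I:\bR\to[0,\infty]$ with compact sublevel sets such that, for every Borel set $A\subset\bR$,
\[
-\inf_{A^\circ}I\le\liminf_{n\to\infty}\frac1n\log\bP\Big(\frac{\cE_n-\bE[\cE_n]}n\in A\Big)
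\le\limsup_{n\to\infty}\frac1n\log\bP\Big(\frac{\cE_n-\bE[\cE_n]}n\in A\Big)\le-\inf_{\overline A}I.
\]
Furthermore:
\begin{enumerate}
\item[(i)] $I(\xi)=\infty$ for $\xi<\xi_{\sf min}$, and $I(\xi)<\infty$ for $\xi>\xi_{\sf min}$;
\item[(ii)] $I$ is real analytic near $0$, where $I(\xi)=\xi^2/(2c_*)+O(|\xi|^3)$;
\item[(iii)] $\xi-3\le I(\xi)\le\xi$ for all $\xi\ge0$;
\item[(iv)] for real $t\ne1$, $\frac1n\log\bE\,e^{t(\cE_n-\bE[\cE_n])}$ converges to $\Lambda(t)=\sup_\xi(t\xi-I(\xi))$, which is finite for $t<1$ and infinite for $t>1$.
\end{enumerate}
\end{theorem}

By (iv), the factor $C^k$ in Theorem \ref{thm:main} cannot be replaced by $\eps_k^k$ with $\eps_k\to0$, so the factorial growth is optimal. The rate $n^{-1/2}$ is the classical one for independent sums, although we do not prove a matching lower bound here.

Theorem \ref{thm:ldp} also says how often sampling $f_n$ produces a near-minimizer. For $0<\eta<|\xi_{\sf min}|$,
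\[
\bP\big(\cE_n\le\cE_n^{\sf min}+\eta n\big)=e^{-nI(\xi_{\sf min}+\eta)+o(n)},\qquad 0<I(\xi_{\sf min}+\eta)<\infty.
\]

\subsection{Related works}
The closest work is \cite{MY}. From it we take the decomposition \eqref{eq:X} of the energy, the variance asymptotics with $c_*>0$, and the Laguerre expansions used in Section \ref{sec:variance}. Its method builds on the clustering estimates of Nazarov and Sodin \cite{NS}, which concern a fixed number of points.

Tsirelson \cite{Ts} proved moderate deviations for smooth linear statistics of the zeros of the Gaussian entire function, which are integrals of the logarithm of its modulus. The idea of approximating a Gaussian analytic function by independent local pieces appears there and in the work of Nazarov, Sodin and Volberg \cite{NSV}. The energy contains, besides such an integral, a sum over the zeros which is singular when zeros collide, and this sum is the main difficulty. For a recent Berry--Esseen bound for a different statistic, the number of real zeros of Weyl polynomials, see \cite{WLL}.

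Zeitouni and Zelditch \cite{ZZ} proved a large deviation principle at speed $n^2$ for the empirical measure of the zeros; it does not detect changes of order $n$ in the energy. For Coulomb gases, Lebl\'e and Serfaty \cite{LS} obtained a principle at speed $n$ for the empirical field. We borrow their point of view, but use the empirical field of the polynomial rather than of its zeros.

\subsection{Outline of the proof}
Let $\mu$ be the uniform probability measure on $\bS^2$, and let $\rho_k$ be the $k$-point function of the zeros with respect to $(n\mu)^{\otimes k}$. For distinct points $\bx=(x_1,\ldots,x_k)$, let $K_n(\bx)$ be the correlation matrix of the values of $f_n$ at these points.

\begin{theorem}\label{thm:rho}
For all $1\le k\le n$ and all $\bx$ we have $\rho_k(\bx)\le400^k\det K_n(\bx)$.
\end{theorem}

Up to normalization, $\det K_n$ is the $k$-point function of the spherical ensemble with $n+1$ points. Theorem \ref{thm:rho} comes from a deterministic inequality, Proposition \ref{prop:key}, which we prove by bounding the trace norm of a Bezoutian. For $k=n$ the inequality reduces to a comparison of the Mahler measure with the Bombieri norm, whose relation to the energy is studied in \cite{Et}. We need it for every subset of the zeros.

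The inequality shows that the energy in a region has an exponential moment which is at most exponential in the area. This allows a cluster expansion, which shows that $\bE\,e^{t\cE_n}$ has no complex zeros in a fixed disk. The cumulant bound follows.

For Theorem \ref{thm:ldp}, the obstacle is that the energy is not a continuous function of the empirical field: $o(n)$ zeros can carry energy of order $n$. We show that this hidden energy is nonnegative, and that an amount $bn$ of it costs exactly $e^{-bn+o(n)}$. The upper bound on the probability is again Proposition \ref{prop:key}.

\subsection*{Organization of the paper}
Section \ref{sec:prelim} sets up the problem and reduces Theorem \ref{thm:main} to two statements, proved in Sections \ref{sec:cluster} and \ref{sec:variance}. Theorem \ref{thm:rho} is proved in Section \ref{sec:densities} and Theorem \ref{thm:ldp} in Section \ref{sec:ldp}.

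\subsection*{Notation}
\begin{itemize}
\item $c,C$ are positive constants which may change from line to line and never depend on $n$;
\item $m$ is Lebesgue measure on $\bC$, $\nu=n\mu$, and $\gamma$ is Euler's constant;
\item $u^\pm=\max(\pm u,0)$;
\item a sum over $\zeta$ runs over the zeros of the polynomial under discussion.
\end{itemize}

\section{Preliminaries}\label{sec:prelim}

\subsection{Spherical symmetry}
Identify $\bS^2$ with the complex projective line, and represent each point by a unit vector of $\bC^2$, chosen measurably. Write $x\wedge y=\det(x,y)$ and
\[
d(x,y)=\sqrt n\,|x\wedge y|,
\]
which is $\sqrt n/2$ times the distance in $\bR^3$. For the closed balls $B(x,r)$ of this metric we have $\nu(B(x,r))=\min(r^2,n)$. Also
\[
|\langle x,y\rangle|^n=(1-d(x,y)^2/n)^{n/2}\le e^{-d(x,y)^2/2}.
\]
Comparing areas, an $L$-separated set has at most $(1+2r/L)^2$ points in a ball of radius $r$. We fix a maximal $1$-separated set $\cN$, so $|\cN|\le4n$.

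Let $H_n$ be the space of homogeneous polynomials of degree $n$ on $\bC^2$, with $\|g\|^2=(n+1)\int|g|^2\dd\mu$. Its reproducing kernel is $\langle x,y\rangle^n$. The homogenization $f$ of $f_n$ is the standard Gaussian vector of $H_n$, and we may take $K_n(\bx)=(\langle x_i,x_j\rangle^n)_{i,j}$. At a zero $\zeta$ of $g\in H_n$ put $|Dg(\zeta)|=\lim_{x\to\zeta}|g(x)|/d(x,\zeta)$. For $g$ with simple zeros let
\begin{equation}\label{eq:X}
\cI(g)=\int\log|g|\dd\nu,\qquad\cS(g)=\sum_\zeta\log|Dg(\zeta)|,\qquad X(g)=\cI(g)-\cS(g)+\frac n2.
\end{equation}
By \cite[Lemma 2.1]{MY} and \eqref{eq:mean}, $X=X(f)$ equals $\cE_n-\bE[\cE_n]$.

Each $\tau\in U(2)$ gives a \emph{chart} $z\mapsto\tau(1,z/\sqrt n)$ centered at $x=\tau(1,0)$; we call $\tau={\rm id}$ the standard chart. Write $g_\tau(z)=g(\tau(1,z/\sqrt n))$. At the point with coordinate $z$,
\[
|g|=\frac{|g_\tau(z)|}{(1+|z|^2/n)^{n/2}},\qquad
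{\rm d}\nu=\frac{{\rm d}m(z)}{\pi(1+|z|^2/n)^2},\qquad
d(x,\cdot)=\frac{|z|}{\sqrt{1+|z|^2/n}},
\]
and at a zero $|Dg|=|g_\tau'(z)|(1+|z|^2/n)^{1-n/2}$. The norm $\|g\|_{x,R}=\max_{|z|\le R}|g_\tau(z)|$ depends on $\tau$ only through $x$. By subharmonicity,
\begin{equation}\label{eq:submean}
\|g\|_{x,R}^2\le C_R\int_{B(x,R+1)}|g|^2\dd\nu.
\end{equation}

\subsection{The Kac--Rice formula}
Let $1\le k\le n$. If $g$ vanishes at the distinct points $\bx=(x_1,\ldots,x_k)$, set $D_\bx(g)=\prod_j|Dg(x_j)|$. Let $f^\bx$ be the orthogonal projection of $f$ onto the subspace of such $g$, which has codimension $k$. For nonnegative Borel $\Psi$,
\begin{equation}\label{eq:KR}
\bE\sum_{\bx}\Psi(\bx,f)=\int\frac{\bE\big[\Psi(\bx,f^\bx)D_\bx(f^\bx)^2\big]}{\det K_n(\bx)}\dd\nu^{\otimes k}(\bx),
\end{equation}
where the sum is over ordered $k$-tuples of distinct zeros of $f$. For bounded continuous $\Psi$ see \cite[Theorem 6.4]{AW} and \cite[Appendix A]{MY}. The general case follows because both sides are integrals of $\Psi$ against a measure.

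\subsection{White noise}
Let $\mathsf W$ be complex Gaussian white noise on $\bS^2$ with intensity $(n+1)\mu$. For a Borel set $U$ define a random element of $H_n$ by
\[
f_U(x)=\int_U\langle x,y\rangle^n\dd\mathsf W(y).
\]
By the reproducing property we may take $f=f_{\bS^2}$. Disjoint sets give independent polynomials, and $f_{\tau U}\circ\tau$ has the law of $f_U$. The next lemma says that distant noise has little effect.

\begin{lemma}\label{lem:far}
Let $(x_i,r_i,U_i)$ be a measurable family with $U_i\supset B(x_i,r_i)$, indexed by a space with a measure $\varpi$ of finite total mass $|\varpi|$. Suppose that $\varpi\{i:x_i\in B(y,1)\}\le9$ for every $y$. Then for each $R\ge1$,
\[
\bE\exp\Big(c_R\int e^{r_i^2/8}\|f-f_{U_i}\|_{x_i,R}^2\dd\varpi(i)\Big)\le e^{|\varpi|}.
\]
\end{lemma}

\begin{proof}
By \eqref{eq:submean}, the integral is at most $C_R$ times
\[
q=\iint_{x\in B(x_i,R+1)}\Big|\int\kappa_i(x,y)\dd\mathsf W(y)\Big|^2\dd\nu(x)\dd\varpi(i),\qquad
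\kappa_i(x,y)=e^{r_i^2/16}\mathbf 1_{y\notin U_i}\langle x,y\rangle^n.
\]
Here $|\kappa_i(x,y)|\le C_Re^{-d(x_i,y)^2/8}$, so the quadratic form $q$ has trace at most $C_R|\varpi|$. Its operator norm is at most $C_R$, by Cauchy--Schwarz and the bound $\sup_y\int e^{-d(x_i,y)^2/8}\dd\varpi(i)\le C$. If $\lambda_j$ are its eigenvalues, then $\bE e^{cq}=\prod_j(1-c\lambda_j)^{-1}\le e^{2c\sum\lambda_j}$ for small $c$.
\end{proof}

\subsection{Cumulants}
Theorem \ref{thm:main} follows from the next two statements.

\begin{theorem}\label{thm:zerofree}
There are $t_0,C>0$ such that for every $n\ge2$, the function $\bE e^{tX}$ is analytic on the complex disk $|t|\le t_0$ and satisfies $0<|\bE e^{tX}|\le e^{Cn}$ there.
\end{theorem}

\begin{proposition}\label{prop:variance}
We have ${\sf Var}[X]=c_*n+O(1)$.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{thm:main} and Corollary \ref{cor:tails}]
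The function $\log\bE e^{tX}=\sum_{k\ge2}s_k(\cE_n)t^k/k!$ is analytic for $|t|\le t_0$, with real part at most $Cn$. Carath\'eodory's inequality gives $|s_k(\cE_n)|\le2Cn\,k!\,t_0^{-k}$. In particular $\bE e^{tX}\le e^{Cnt^2}$ for real $|t|\le t_0/2$, and Chernoff's bound gives the first part of the corollary.

For large $n$, the variable $Y=X/\sqrt{{\sf Var}[X]}$ satisfies $|s_k(Y)|\le(k-2)!/\Delta^{k-2}$ for all $k\ge3$, with $\Delta=c\sqrt n$. By results of Rudzkis, Saulis and Statulevi\v cius \cite[Theorems 2.1 and 2.4]{DJS}, this condition implies $\sup_T|\bP(Y\le T)-\Phi(T)|\le C/\Delta$ and
\[
\bP(\pm Y\ge T)=(1-\Phi(T))\,e^{O(T^3/\Delta)}\big(1+O((1+T)/\Delta)\big),\qquad0\le T\le c\Delta.
\]
By Proposition \ref{prop:variance}, normalizing by $\sqrt{c_*n}$ instead multiplies $T$ by $1+O(1/n)$, which the error terms absorb. For bounded $n$ the Berry--Esseen bound is trivial.
\end{proof}

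\section{Bounds on the densities. Proof of Theorem \ref{thm:rho}}\label{sec:densities}

\subsection{The Bezoutian}
For $g,h\in H_n$ consider
\[
\sB(x,y)=\frac{g(x)h(y)-h(x)g(y)}{\sqrt n\;x\wedge y}\in H_{n-1}\otimes H_{n-1}.
\]
The norm of $H_{n-1}$ is that of $L^2(\nu)$. Write $\sB(x,y)=\sum_i\sigma_iu_i(x)v_i(y)$ with $\sigma_i\ge0$ and orthonormal bases $(u_i),(v_i)$ of $H_{n-1}$. The trace norm of $\sB$ is $\|\sB\|_1=\sum_i\sigma_i$.

\begin{lemma}\label{lem:bezout}
We have $\|\sB\|_1\le(4+2\sqrt\pi)\|g\|\|h\|$.
\end{lemma}

\begin{proof}
Put $T(x,y)=\sum_i\overline{u_i(x)v_i(y)}$, so that $\|\sB\|_1=\iint\sB T\dd\nu\dd\nu$. The kernel $T$ defines a contraction of $L^2(\nu)$. Also $|T|\le1$, since $\sum_i|u_i(x)|^2=\sum_i|v_i(y)|^2=1$. For a kernel $q$ write
\[
[q]=\Big|\iint g(x)q(x,y)h(y)T(x,y)\dd\nu(x)\dd\nu(y)\Big|.
\]
It suffices to prove $[1/(x\wedge y)]\le(2+\sqrt\pi)\sqrt n\,\|g\|\|h\|$; the term with $g$ and $h$ exchanged is treated in the same way. As $|x\wedge y|^2+|\langle x,y\rangle|^2=1$,
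\begin{equation}\label{eq:split}
\frac1{x\wedge y}=\sum_{j=0}^{n-1}\overline{x\wedge y}\,|\langle x,y\rangle|^{2j}+\frac{|\langle x,y\rangle|^{2n}}{x\wedge y}.
\end{equation}
Under $\mu$, the variable $|x\wedge y|^2$ is uniform on $[0,1]$. By $|T|\le1$ and Schur's test, the last term contributes at most
\[
\|g\|\|h\|\,n\int_0^1(1-s)^ns^{-1/2}\dd s\le\sqrt{\pi n}\,\|g\|\|h\|.
\]

If $q(x,y)=\langle U(x),V(y)\rangle$ with vector-valued $U,V$, then expanding in coordinates and using that $T$ is a contraction gives $[q]\le\sup|U|\sup|V|\,\|g\|\|h\|$. Now $x\wedge y=\langle x,y^\perp\rangle$ for a unit vector $y^\perp$ orthogonal to $y$, and so
\[
(x\wedge y)\langle x,y\rangle^j=\Big\langle x^{\otimes(j+1)},\ \frac1{j+1}\sum_{i=0}^jy^{\otimes i}\otimes y^\perp\otimes y^{\otimes(j-i)}\Big\rangle.
\]
The two vectors have norms $1$ and $(j+1)^{-1/2}$. Conjugating, and tensoring with $x^{\otimes j}$ and $y^{\otimes j}$, we see that the $j$th term of \eqref{eq:split} contributes at most $(j+1)^{-1/2}\|g\|\|h\|$. These contributions sum to at most $2\sqrt n\,\|g\|\|h\|$.
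\end{proof}

\begin{proposition}\label{prop:key}
Let $1\le k\le n$, and let $g\in H_n$ vanish at the distinct points $\bx=(x_1,\ldots,x_k)$. Then
\[
D_\bx(g)\le\Big(\frac{11\|g\|}{\sqrt k}\Big)^k\det K_n(\bx).
\]
\end{proposition}

\begin{proof}
For the random polynomial $h=f-f^\bx$ we have $\bE\log|h(x_j)|=-\gamma/2$ and $\bE\log\|h\|\le\frac12\log k$. Hence there is $h\in H_n$ with $\|h\|=1$ and $\prod_j|h(x_j)|\ge(e^\gamma k)^{-k/2}$. Let $\sB$ be the Bezoutian of $g$ and this $h$. The matrix $(\sB(x_i,x_j))$ is diagonal, and $|\sB(x_j,x_j)|=|Dg(x_j)||h(x_j)|$.

This matrix also equals $EME^{\sf T}$, where $M$ is the coefficient matrix of $\sB$ in an orthonormal basis of $H_{n-1}$, and $E$ is the $k\times n$ matrix of values of that basis at $\bx$. Since $EE^*=K_{n-1}(\bx)$, we can write $E=K_{n-1}(\bx)^{1/2}V$ where $V$ has orthonormal rows. The arithmetic--geometric mean inequality for the singular values of $VMV^{\sf T}$ gives
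\[
D_\bx(g)\,(e^\gamma k)^{-k/2}\le|\det(EME^{\sf T})|\le\big(\|\sB\|_1/k\big)^k\det K_{n-1}(\bx).
\]
Finally, $K_n$ is the entrywise product of $K_{n-1}$ and the correlation matrix $K_1$, so $\det K_{n-1}\le\det K_n$ by Oppenheim's inequality. Apply Lemma \ref{lem:bezout} and note that $(4+2\sqrt\pi)e^{\gamma/2}<11$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:rho}}
On the polynomials vanishing at $\bx$, the function $D_\bx$ is the modulus of a product of $k$ linear functionals. Thus $D_\bx(f^\bx)=D_\bx(g)$, where $g$ is a standard Gaussian vector in a space of such polynomials of dimension at most $k$. As $\bE\|g\|^{4k}\le(3k)^{2k}$ and $11\sqrt3<20$, Proposition \ref{prop:key} and H\"older's inequality give
\begin{equation}\label{eq:moments}
\bE\big[D_\bx(f^\bx)^q\big]\le\big(20^k\det K_n(\bx)\big)^q,\qquad0<q\le4.
\end{equation}
The theorem is the case $q=2$, by \eqref{eq:KR}.\qed

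\subsection{Exponential moments}

\begin{lemma}\label{lem:stable}
Let $S\subset\cN$ and $A=\bigcup_{a\in S}B(a,2)$. With absolute constants $c,C$,
\[
\bE\exp\Big(c\int_A\big|\log|f|\big|\dd\nu+c\sum_{\zeta\in A}\big|\log|Df(\zeta)|\big|\Big)\le C^{|S|}.
\]
Moreover, $\bE e^X\le e^{3n}$.
\end{lemma}

\begin{proof}
By Cauchy--Schwarz we may treat the sum and the integral separately. Expanding the product and using \eqref{eq:KR}, \eqref{eq:moments} with $q=2\pm1$, and $\det K_n\le1$, we get
\[
\bE\prod_{\zeta\in A}\big(1+|Df(\zeta)|^{\pm1}\big)\le\sum_{k\ge0}\frac{(20^3\nu(A))^k}{k!}\le C^{|S|}.
\]
Since $e^{|\log s|}\le(1+s)(1+1/s)$, this handles the sum.

For the integral, split $S$ into a bounded number of $L_0$-separated sets, with $L_0$ a large constant. By H\"older's inequality we may assume that $S$ is one of them. For any choice of $x_a\in B(a,2)$, the covariance matrix of $(f(x_a))_{a\in S}$ then has off-diagonal absolute row sums at most $1/2$. Its eigenvalues lie in $[\frac12,2]$, so the density of this vector is at most $\prod_a\frac2\pi e^{-|w_a|^2/2}$. Hence $\bE\prod_ae^{|\log|f(x_a)||}\le C^{|S|}$. Average over independent uniform $x_a\in B(a,2)$ and apply Jensen's inequality.

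For the last claim, use \eqref{eq:KR} with $k=n$. Jensen's inequality gives $e^{\cI(g)}\le(\|g\|/\sqrt n)^n$, and $\|f^\bx\|^2$ is now a standard exponential variable. By Proposition \ref{prop:key},
\[
\bE e^{\cI-\cS}\le\frac{n^n}{n!}\cdot11^n\,\frac{\bE\|f^\bx\|^{2n}}{n^n}=11^n,
\]
and $11\sqrt e<e^3$.
\end{proof}

\section{The cluster expansion. Proof of Theorem \ref{thm:zerofree}}\label{sec:cluster}

Lemma \ref{lem:stable} gives $\bE e^{c|X|}\le e^{Cn}$. So only the absence of zeros needs proof, and after decreasing $t_0$ we may assume that $n$ is large.

Take a uniformly Lipschitz partition of unity $(\chi_a)_{a\in\cN}$ with $\chi_a$ supported in $B(a,2)$, and put
\[
F_a(g)=\int\chi_a\log|g|\dd\nu-\sum_\zeta\chi_a(\zeta)\log|Dg(\zeta)|,\qquad F_a=F_a(f).
\]
Then $X=n/2+\sum_aF_a$. In this section $\|g\|_a=\|g\|_{a,6}$.

\subsection{Local approximations}

\begin{lemma}\label{lem:osc}
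For small $\eps>0$, with probability at least $1-C\eps$ we have $|F_a(f+h)-F_a(f)|\le C\eps$ for all $h\in H_n$ with $\|h\|_a\le\eps^8$.
\end{lemma}

\begin{proof}
Let $G=f_\tau$ in a chart centered at $a$; the support of $\chi_a$ lies in $|z|\le3$. By Markov's inequality, $\|f\|_a\le\eps^{-1/2}$ with probability $1-C\eps$. On this event, if $|G|+|G'|<\eps$ somewhere in $|z|\le4$, then $|G|+|G'|\le C\eps$ on a disk of radius $\eps^{3/2}$. The vector $(G(z),G'(z))$ has a bounded density on $\bC^2$, so the expected area of $\{|z|\le5:|G|+|G'|\le C\eps\}$ is $O(\eps^4)$. Thus with probability $1-C\eps$ we also have $|G|+|G'|\ge\eps$ on $|z|\le4$. We work on this event.

Let $G_s=G+sh_\tau$ for $0\le s\le1$. On $|z|\le4$ we have $|G_s|+|G_s'|\ge\eps/2$ and $|G_s'|+|G_s''|\le C\eps^{-1/2}$. Cover $|z|\le3$ by $O(\eps^{-4})$ disks of radius $\eps^2$. On each disk, either $|G_s|\ge\eps/8$ throughout, or $|G_s(z)-G_s(z')|\ge\eps|z-z'|/8$ throughout. In the second case $|G_s(z)|\ge\eps|z-z_*|/16$, where $z_*$ minimizes $|G_s|$ on the disk. So $G_s$ has $O(\eps^{-4})$ zeros in $|z|\le3$, and $\int_{|z|\le3}|G_s|^{-1}\dd m=O(\eps^{-3})$.

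As $s$ varies, each zero moves with speed at most $2\|h\|_a/\eps$, and its term in $F_a$ changes at rate $O(\eps^{-3}\|h\|_a)$. The integral in $F_a$ changes at rate $O(\eps^{-3}\|h\|_a)$ as well. The total change is $O(\eps^{-7}\|h\|_a)$.
\end{proof}

We need local approximations of $F_a$ which inherit the exponential moments of Lemma \ref{lem:stable}. We therefore use the value of smallest modulus which is compatible with the nearby noise.

\begin{lemma}\label{lem:approx}
There are random variables $F_{a,r}$, $r=0,1,2,\ldots$, depending only on the noise in $B(a,r)$, such that $|F_{a,r}|\le r^2$, $F_{a,r}\to F_a$ almost surely, and
\begin{equation}\label{eq:approx}
\bE\min(1,|F_{a,r}-F_a|)^2\le Ce^{-cr^2}.
\end{equation}
The total variations $V_a=\sum_{r\ge1}|F_{a,r}-F_{a,r-1}|$ satisfy
\begin{equation}\label{eq:variation}
\bE\exp\Big(c\sum_{a\in S}V_a\Big)\le C^{|S|}\qquad\text{for all }S\subset\cN.
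\end{equation}
\end{lemma}

\begin{proof}
Put $F_{a,0}=0$. For $r\ge1$ let $\eta_r=2^{-r}e^{-r^2/32}$, and let $J_{a,r}$ be the smallest closed interval containing $F_a(g)$ for all $g$ with simple zeros in the ball
\begin{equation}\label{eq:ball}
\{g\in H_n:\|g-f_{B(a,r)}\|_a<\eta_r\}.
\end{equation}
Its endpoints are semicontinuous functions of $f_{B(a,r)}$. Define $F_{a,r}$ as the point of $J_{a,r}$ nearest to $0$, truncated to $[-r^2,r^2]$.

Call $r$ \emph{bad} if $\|f-f_{B(a,r)}\|_a>\eta_r/4$, and let $r_a$ be the largest bad $r$, or $0$ if there is none. Put
\[
q_a=\sum_{r\ge1}2^{-r}e^{r^2/8}\|f-f_{B(a,r)}\|_a^2.
\]
Lemma \ref{lem:far} gives $\bE\exp(c\sum_{a\in S}q_a)\le e^{|S|}$. If $r$ is bad then $q_a\ge ce^{r^2/20}$. Hence $\bP(r\text{ is bad})\le Ce^{-r^2/20}$ and $r_a^3\le Cq_a$.

Since $\eta_{r+1}\le\eta_r/2$, the balls \eqref{eq:ball} with $r>r_a$ are nested and shrink to $f$. For these $r$, the value $F_{a,r}$ lies between $0$ and $F_a$ and converges monotonically to $F_a$. Therefore
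\[
V_a\le|F_a|+2(r_a+1)^3\le|F_a|+C(1+q_a),
\]
and \eqref{eq:variation} follows from Lemma \ref{lem:stable} and Cauchy--Schwarz.

For \eqref{eq:approx}, apply Lemma \ref{lem:osc} with $\eps^8=2\eta_r$. On its event $|F_{a,r}-F_a|\le C\eps$, unless $r$ is bad or $|F_a|>r^2$. The last event has probability at most $Ce^{-cr^2}$ by Lemma \ref{lem:stable}.
\end{proof}

\subsection{Proof of Theorem \ref{thm:zerofree}}
Call a nonempty connected set of vertices in a finite graph a \emph{polymer}. Two polymers are \emph{compatible} if their union is disconnected. The Koteck\'y--Preiss theorem \cite{KP} says that complex weights $w$ satisfy
\begin{equation}\label{eq:KP}
\sum_{\{\Gamma_i\}\text{ pairwise compatible}}\ \prod_iw(\Gamma_i)\ne0
\end{equation}
provided that, for each $\Gamma$, the sum of $|w(\Gamma')|e^{|\Gamma'|}$ over all $\Gamma'$ incompatible with $\Gamma$ is at most $|\Gamma|$. In a graph of bounded degree, each vertex lies in at most $C^k$ polymers of size $k$. So \eqref{eq:KP} holds whenever $|w(\Gamma)|\le\kappa^{|\Gamma|}$, where $\kappa\in(0,1)$ depends only on the degree bound.

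Let $L$ be a large integer. Take a maximal $L$-separated set, with closed Voronoi cells $Q_v\subset B(v,L)$, and join $v$ to $v'$ when their cells meet. This graph has degree at most $25$. For $j\ge1$ let $U(v,j)$ be the set of vertices whose cells meet $B(v,2jL)$. It is a polymer containing $v$, because balls are connected.

Assign each $a\in\cN$ to one cell containing it; each cell receives at most $9L^2$ points. Let $X_v$, $X_{v,j}$ and $\widetilde V_v$ be the sums of $F_a$, $F_{a,jL}$ and $V_a$ over the points assigned to $Q_v$. For $j\ge1$ put
\[
\Delta_{v,j}=e^{tX_{v,j}}-e^{tX_{v,j-1}},\qquad\delta_{v,j}=\min\big(1,|t||X_{v,j}-X_{v,j-1}|\big).
\]
Both depend only on the noise in $B(v,2jL)$. We have $e^{tX_v}=1+\sum_j\Delta_{v,j}$. The inequality $|e^{z+z'}-e^z|\le e^{|z|}(e^{|z'|}-1)$ and telescoping give
\begin{equation}\label{eq:Delta}
1+\sum_j|\Delta_{v,j}|\le e^{|t|\widetilde V_v},\qquad|\Delta_{v,j}|\le e^{|t|\widetilde V_v}\delta_{v,j}.
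\end{equation}

Expand $\prod_v(1+\sum_j\Delta_{v,j})$ as a sum over families $\mathcal F$ of pairs $(v,j)$ with distinct $v$. For small $|t|$ the expansion converges absolutely in $L^1$, by \eqref{eq:Delta} and \eqref{eq:variation}. Split each family according to the connected components of $\bigcup_{\mathcal F}U(v,j)$. Different components involve disjoint parts of the noise. Hence $e^{-tn/2}\bE e^{tX}$ is the sum in \eqref{eq:KP}, with
\[
w(\Gamma)=\sum_{\mathcal F:\ \bigcup_{\mathcal F}U(v,j)=\Gamma}\ \bE\prod_{(v,j)\in\mathcal F}\Delta_{v,j}.
\]

By the Vitali covering lemma, each such $\mathcal F$ has a subfamily $\mathcal V$ whose balls $B(v,2jL)$ are disjoint and whose balls $B(v,7jL)$ cover $\Gamma$. In particular $|\Gamma|\le225\sum_{\mathcal V}j^2$. Fix $\mathcal V$ and sum over the rest of $\mathcal F$ using \eqref{eq:Delta}. The variables $\delta_{v,j}$ with $(v,j)\in\mathcal V$ are independent, so Cauchy--Schwarz gives
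\[
|w(\Gamma)|\le\Big(\bE\,e^{2|t|\sum_{v\in\Gamma}\widetilde V_v}\Big)^{1/2}\sum_{\mathcal V}\prod_{(v,j)\in\mathcal V}\eps_j,\qquad\eps_j=\max_v\|\delta_{v,j}\|_{L^2}.
\]

Let $|t|\le1$. Then $\eps_1\le9|t|L^4$, and \eqref{eq:approx} gives $\eps_j\le CL^2e^{-cj^2L^2}$ for $j\ge2$. Choose first $L$ large and then $t_0$ small so that $\sum_j\eps_j(4/\kappa)^{225j^2}\le1$ for $|t|\le t_0$. Then
\[
\sum_{\mathcal V}\prod_{\mathcal V}\eps_j\le(\kappa/4)^{|\Gamma|}\prod_{v\in\Gamma}\Big(1+\sum_j\eps_j(4/\kappa)^{225j^2}\Big)\le(\kappa/2)^{|\Gamma|}.
\]
By \eqref{eq:variation} and Jensen's inequality, the other factor is at most $e^{C|t|L^2|\Gamma|}$. This is at most $2^{|\Gamma|}$ after decreasing $t_0$. Thus $|w(\Gamma)|\le\kappa^{|\Gamma|}$, and $\bE e^{tX}\ne0$.\qed

\section{Large deviations. Proof of Theorem \ref{thm:ldp}}\label{sec:ldp}

All large deviation principles (LDPs) below have speed $n$, and $n$ is large. Let $\cG_M$ be the set of $g\in H_n$ with simple zeros and
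\[
\|g\|^2+\int\big|\log|g|\big|\dd\nu+\sum_\zeta\big|\log|Dg(\zeta)|\big|\le Mn.
\]
By Lemma \ref{lem:stable} and $\bE e^{\|f\|^2/2}=2^{n+1}$,
\begin{equation}\label{eq:tight}
\bP(f\notin\cG_M)\le e^{(C-cM)n}.
\end{equation}

\subsection{The empirical field}\label{ss:field}
Let $\cO$ be the space of entire functions with locally uniform convergence, and give ${\rm Prob}(\cO)$ the weak topology. The \emph{empirical field} $P_n(g)\in{\rm Prob}(\cO)$ is the law of $g_\tau$ for Haar distributed $\tau\in U(2)$. By \eqref{eq:submean},
\begin{equation}\label{eq:L2}
\int\max_{|z|\le R}|G(z)|^2\dd P_n(g)(G)\le C_R\|g\|^2/n.
\end{equation}
Fix a convergence determining sequence of bounded functions $\phi_i:\cO\to\bR$, each Lipschitz for one of the norms $\max_{|z|\le R}|G|$. Rescale them so that $\sum_i\sup|\phi_i|<\infty$ and so that, by \eqref{eq:L2}, the metric $\varrho(P,P')=\sum_i|\int\phi_i\dd(P-P')|$ satisfies
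\begin{equation}\label{eq:lip}
\varrho(P_n(g),P_n(h))\le\|g-h\|/\sqrt n.
\end{equation}

We will use the following packing twice. Fix a large $\ell$. In the standard chart, let $\Omega$ and $\Omega'$ be the squares centered at $0$ with sides $\ell$ and $\ell-4\sqrt\ell$. Placing copies in rows along circles of latitude, we find $(1+o(1))\pi n/\ell^2$ disjoint rotated copies $\Omega_i=\tau_i\Omega$. The sets $\Omega_i'=\tau_i\Omega'$ cover all but $O(\ell^{-1/2})+o(1)$ of the measure $\mu$, and $B(x,\sqrt\ell)\subset\Omega_i$ for $x\in\Omega_i'$.

If a polynomial reads $G$ in one chart, then in a chart centered at the point with coordinate $w$ it reads
\begin{equation}\label{eq:recenter}
G\Big(\frac{z+w}{1-z\bar w/n}\Big)\frac{(1-z\bar w/n)^n}{(1+|w|^2/n)^{n/2}},
\end{equation}
up to a rotation of $z$ and a unimodular factor. As $n\to\infty$ this tends to $G(z+w)e^{-z\bar w-|w|^2/2}$, uniformly for $z,w,G$ in compact sets.

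\begin{proposition}\label{prop:field}
The measures $P_n(f)$ satisfy an LDP with a convex good rate function $\cH$.
\end{proposition}

\begin{proof}
They are exponentially tight by \eqref{eq:tight}, \eqref{eq:L2} and Montel's theorem. By the Dawson--G\"artner theorem and the inverse contraction principle \cite[Theorems 4.6.1 and 4.2.4]{DZ}, it suffices to prove an LDP with a convex rate function for $\int\phi\dd P_n(f)$, where $\phi=(\phi_1,\ldots,\phi_k)$.

Let $\phi(g;x)$ be the average of $\phi(g_\tau)$ over the charts centered at $x$, and put
\[
Y_i=\int_{\Omega_i'}\phi(f_{\Omega_i};x)\dd\nu(x).
\]
These vectors are independent, identically distributed, and bounded uniformly in $n$. In the standard chart, the covariance of $f_\Omega$ converges locally uniformly to $\frac1\pi\int_\Omega e^{z\bar w+w\bar z'-|w|^2}\dd m(w)$. So $f_\Omega$ converges in law in $\cO$, and by \eqref{eq:recenter} the law of $Y_1$ converges too. Thus $\frac1n\log\bE\exp(\lambda\cdot\sum_iY_i)$ has a finite smooth limit. By the G\"artner--Ellis theorem, $\frac1n\sum_iY_i$ satisfies an LDP with a convex rate function $I_\ell$.

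For some $R$ and $C$ depending on $\phi$,
\[
\Big|\int\phi\dd P_n(f)-\frac1n\sum_iY_i\Big|\le\frac C{\sqrt\ell}+o(1)+C\Big(\frac1n\sum_i\int_{\Omega_i'}\|f-f_{\Omega_i}\|_{x,R}^2\dd\nu(x)\Big)^{1/2}.
\]
By Lemma \ref{lem:far}, the last term exceeds $\delta$ with probability at most $\exp(n-c\delta^2e^{\ell/8}n)$. These are therefore exponentially good approximations as $\ell\to\infty$. Pass to a sequence of $\ell$ along which $I_\ell$ $\Gamma$-converges. By \cite[Theorem 4.2.16]{DZ}, the bounded vectors $\int\phi\dd P_n(f)$ satisfy an LDP whose rate function is the $\Gamma$-limit. A $\Gamma$-limit of convex functions is convex.
\end{proof}

\subsection{The hidden energy}
Let $\chi(r)=2(1-r^2)^+$. For $G\in\cO\setminus\{0\}$ and $\eps\ge0$ define
\[
\mathsf i(G)=\frac1\pi\int\chi(|z|)\Big(\log|G(z)|-\frac{|z|^2}2\Big)\dd m(z),\qquad
\mathsf s_\eps(G)=\sum_{G(z)=0}\chi(|z|)\log\max\big(\eps,|G'(z)|e^{-|z|^2/2}\big),
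\]
counting zeros with multiplicity. The functions $\mathsf i$ and $\mathsf s_\eps$, $\eps>0$, are continuous. The energy visible in a field $P$ is
\[
\cW(P)=\frac12+\int(\mathsf i-\mathsf s_0)\dd P.
\]
We will bound $X(g)-n\cW(P)$ from above by
\[
\cR_\eps(g)=\sum_\zeta\log^+\big(\eps/|Dg(\zeta)|\big).
\]

For the lower bound we smear the charges, as in Onsager's lemma. Consider the self-adjoint averaging operator $\sA h(x)=\int\chi(d(x,y))h(y)\dd\nu(y)$, which commutes with the Laplacian. Let $g$ have simple zeros, and put $u=\log|g|$ and $\bar u=\sA u$. As measures, $\frac1{2\pi}\Delta u=\sum_\zeta\delta_\zeta-\nu$. For nondecreasing Lipschitz $\varphi$, integration by parts gives $\int\varphi(\bar u)\Delta\bar u\le0$, that is,
\begin{equation}\label{eq:positive}
\sum_\zeta\sA[\varphi(\bar u)](\zeta)\le\int\varphi(\bar u)\dd\nu.
\end{equation}
In a chart centered at a zero $\zeta$, the value $\sA^2u(\zeta)$ is the integral of $u$ against a radial probability measure $\omega$ of bounded density on $B(\zeta,2)$. Jensen's formula gives
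\begin{equation}\label{eq:jensen}
\sA^2u(\zeta)=\log|Dg(\zeta)|+\mathsf p(\zeta)+O(1),\qquad
\mathsf p(\zeta)=\sum_{z'\ne0,\ g_\tau(z')=0}\int\log^+\frac{|z|}{|z'|}\dd\omega(z).
\end{equation}
All terms of $\mathsf p(\zeta)$ are nonnegative, and a zero at distance $d\le1$ from $\zeta$ contributes at least $\max(c,\log(1/d)-C)$. Taking $\varphi(s)=s$ in \eqref{eq:positive}, we get
\begin{equation}\label{eq:pairs}
0\le\sum_\zeta\mathsf p(\zeta)\le X(g)+Cn.
\end{equation}
Let $\cP_k(g)$ be the sum of the $k$ largest values of $\mathsf p(\zeta)$.

\begin{lemma}\label{lem:hidden}
Suppose that $g_n\in\cG_M$ and $P_n(g_n)\to P$ along a sequence of degrees. Then $\mathsf i,\mathsf s_0\in L^1(P)$, and for every fixed $k\ge0$ and $\eps\in(0,1)$,
\[
\limsup_n\frac{X(g_n)-\cR_\eps(g_n)}n\le\cW(P)\le\liminf_n\frac{X(g_n)-\cP_k(g_n)}n.
\]
\end{lemma}

\begin{proof}
Constants may depend on $M$, and we omit the argument $g_n$. Let $N(x)$ be the number of zeros in $B(x,1)$. By \eqref{eq:pairs} there are $O(n)$ pairs of zeros within distance $1$. Partitioning the sphere into cells of diameter at most $1$, we get $\int N^2\dd\mu\le C$. The function $h(x)=1+\log^+\|g_n\|_{x,4}$ bounds $u^+$ on $B(x,3)$, and $\int h^6\dd\mu\le C$ by \eqref{eq:L2}. So $h$ and $Nh$ are bounded in $L^{3/2}(\mu)$.

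Lower semicontinuity gives $\int\log^+(1/|G(0)|)\dd P\le M$, so $P(\{0\})=0$. For $T\ge1$ put $v=(-T-\bar u)^+$. By the formulas in a chart and the continuous mapping theorem, the laws under $\mu$ of
\[
\max(\bar u(x),-T)\qquad\text{and}\qquad\sum_\zeta\chi(d(x,\zeta))\log\max(\eps,|Dg_n(\zeta)|)
\]
converge to the laws under $P$ of $\max(\mathsf i,-T)$ and $\mathsf s_\eps$. These functions are bounded in modulus by $T+h$ and $C_\eps Nh$, so they are uniformly integrable. Hence
\begin{equation}\label{eq:limits}
\frac1n\Big(\cI+\int v\dd\nu\Big)\to\int\max(\mathsf i,-T)\dd P,\qquad\frac{\cS+\cR_\eps}n\to\int\mathsf s_\eps\dd P.
\end{equation}
Both limits are at least $-M$, so $\mathsf i,\mathsf s_0\in L^1(P)$ by monotone convergence. The first inequality of the lemma follows on letting $T\to\infty$, since $v\ge0$ and $\mathsf s_\eps\ge\mathsf s_0$.

For the second, \eqref{eq:positive} gives $\int v\dd\nu\le\sum_\zeta\sA v(\zeta)$. Since $v\le-\bar u+\bar u^+$, \eqref{eq:jensen} shows that
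\[
\sA v(\zeta)+\mathsf p(\zeta)\le\log^+\frac\eps{|Dg_n(\zeta)|}+C_\eps h(x)\qquad\text{for all }x\in B(\zeta,1).
\]
Let $Z$ consist of the zeros with $\sA v(\zeta)>0$ and the $k$ zeros defining $\cP_k$, and let $E=\bigcup_{\zeta\in Z}B(\zeta,1)$. Averaging over $x$ and summing over $Z$, we obtain
\[
\int v\dd\nu+\cP_k\le\cR_\eps+C_\eps\int_ENh\dd\nu\le\cR_\eps+C_\eps\,\mu(E)^{1/3}n.
\]
If $\sA v(\zeta)>0$, then $\bar u<-T$ somewhere in $B(\zeta,1)$, and so $\int_{B(x,3)}u^-\dd\nu\ge T/2$ for all $x\in B(\zeta,1)$. Markov's inequality gives $\mu(E)\le18M/T+k/n$. Combining this with \eqref{eq:limits},
\[
\liminf_n\frac{X-\cP_k}n\ge\frac12+\int(\mathsf i-\mathsf s_\eps)\dd P-C_\eps T^{-1/3}.
\]
Let $T\to\infty$ and then $\eps\to0$.
\end{proof}

The next lemma shows that the cost of $\cR_\eps$ adds to the cost of the field.

\begin{lemma}\label{lem:cost}
Let $\cH(P)<\infty$, $M\ge1$ and $\eta>0$. There are $\eps,\delta\in(0,1)$ such that for large $n$ and all $b\ge0$,
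\[
\bP\big(f\in\cG_M,\ \varrho(P_n(f),P)\le\delta,\ \cR_\eps(f)\ge bn\big)\le e^{-n(\cH(P)+b-\eta)}.
\]
\end{lemma}

\begin{proof}
By Proposition \ref{prop:field}, we can choose $\delta$ so that $p_n=\bP(\varrho(P_n(f),P)\le2\delta)\le e^{-n(\cH(P)-\eta/2)}$ for large $n$. Put $\theta=M/\log(1/\eps)$, and take $\eps$ small enough that $2\theta\le\delta^2$.

On the event in question, the zeros with $|Df|<\eps$ form a tuple $\bx$ of some length $k\le\theta n$, and $D_\bx(f)\le e^{-bn}$. If $g$ vanishes at $\bx$, $D_\bx(g)\le e^{-bn}$ and $\|g\|^2\le Mn$, then Proposition \ref{prop:key} gives
\[
\frac{D_\bx(g)^2}{\det K_n(\bx)}\le e^{-bn}\big(11\sqrt{Mn/k}\big)^k.
\]
For fixed $\bx$, the vector $f-f^\bx$ is independent of $f^\bx$, and $\|f-f^\bx\|^2\le2k$ with probability at least $1/2$. So \eqref{eq:lip} gives $\bP(\varrho(P_n(f^\bx),P)\le\delta)\le2p_n$. By \eqref{eq:KR}, our probability is at most
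\[
2p_n\,e^{-bn}\Big(1+\sum_{1\le k\le\theta n}\frac{n^k}{k!}\big(11\sqrt{Mn/k}\big)^k\Big),
\]
where the first term accounts for $k=0$. The bracket is at most $e^{\eta n/4}$ once $\theta$ is small and $n$ is large.
\end{proof}

\subsection{The joint large deviation principle}

\begin{proposition}\label{prop:joint}
If $\cH(P)<\infty$ then $\cW(P)$ is finite. The pairs $(P_n(f),X/n)$ satisfy an LDP with the convex good rate function
\[
\mathcal J(P,\xi)=\begin{cases}\cH(P)+\xi-\cW(P)&\text{if }\cH(P)<\infty\text{ and }\xi\ge\cW(P),\\ \infty&\text{otherwise.}\end{cases}
\]
\end{proposition}

\begin{proof}
If $\cH(P)<\infty$, then by Proposition \ref{prop:field} and \eqref{eq:tight}, $P$ is a limit of fields $P_n(g_n)$ with $g_n\in\cG_M$ for some $M$. So $\cW(P)$ is finite by Lemma \ref{lem:hidden}. As $\cW$ is affine, $\mathcal J$ is convex.

The pairs are exponentially tight by \eqref{eq:tight}. By \cite[Theorem 4.1.11 and Lemma 1.2.18]{DZ}, it suffices to show that the lower and upper exponential rates of shrinking neighborhoods of $(P,\xi)$ both tend to $\mathcal J(P,\xi)$. This is clear if $\cH(P)=\infty$, so assume $\cH(P)<\infty$ and put $b=\xi-\cW(P)$.

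Given $M,k,\eta$, take $\eps$ from Lemma \ref{lem:cost}, and let $\mathcal B=\{f\in\cG_M,\ \varrho(P_n(f),P)\le\delta\}$. Arguing by contradiction with Lemma \ref{lem:hidden}, for small $\delta$ and large $n$ we have
\begin{equation}\label{eq:sandwich}
\cW(P)+\frac{\cP_k(f)}n-\eta\le\frac Xn\le\cW(P)+\frac{\cR_\eps(f)}n+\eta\qquad\text{on }\mathcal B.
\end{equation}
Lemma \ref{lem:cost} then gives, for every real $b'$,
\begin{equation}\label{eq:upper}
\bP\big(\mathcal B,\ X/n\ge\cW(P)+b'\big)\le e^{-n(\cH(P)+b'-2\eta)}.
\end{equation}
Since $M$ and $\eta$ are arbitrary, the upper bound on the probability follows from \eqref{eq:tight}, together with \eqref{eq:sandwich} if $b<0$ and \eqref{eq:upper} if $b\ge0$.

For the lower bound let $b\ge0$. Take $M$ so large that \eqref{eq:tight} is at most $e^{-n(\cH(P)+b+2\eta)}$, and take $k\ge2$ with $2b/(k-1)\le\eta$. We will find an event $\mathcal A\subset\{\varrho(P_n(f),P)\le\delta\}$ with
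\begin{equation}\label{eq:A}
\bP(\mathcal A)\ge e^{-n(\cH(P)+b+\eta+o(1))},\qquad\cP_k(f)\ge(b-o(1))n\quad\text{on }\mathcal A\cap\mathcal B.
\end{equation}
By \eqref{eq:sandwich}, and \eqref{eq:upper} with $b'=b+4\eta$, we then have $|X/n-\xi|\le4\eta$ on all but a negligible part of $\mathcal A$. This gives the lower bound.

If $b=0$, take $\mathcal A=\{\varrho(P_n(f),P)\le\delta\}$. If $b>0$, we force $k$ zeros into a tiny disk. Let $f^\circ$ be $f$ with $a_0,\ldots,a_k$ replaced by $0$. When these coefficients are at most $n$ in modulus, $f-f^\circ$ tends to $0$ uniformly outside any fixed spherical cap around the center of the standard chart. Hence $\varrho(P_n(f),P_n(f^\circ))=o(1)$, except on an event of probability at most $(k+1)e^{-n^2}$. Put $r=\exp(-bn/(k(k-1)))$ and
\[
\mathcal A=\{\varrho(P_n(f^\circ),P)\le\delta/2\}\cap\{|a_j|\le r^{k-j}\text{ for }j<k,\ \ 1\le|a_k|\le2\}.
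\]
The two events are independent. The first has probability at least $e^{-n(\cH(P)+o(1))}$, and the second at least $c_kr^{k(k+1)}\ge c_ke^{-n(b+\eta)}$.

On $\mathcal A\cap\mathcal B$, consider $f_n(z/\sqrt n)$ on the circle $|z|=nr$. The term of degree $k$ has modulus at least $c_k(nr)^k$. The lower terms total $O_k(n^{k-1}r^k)$, and the higher ones $O(\sqrt{Mn}\,(nr)^{k+1})$. By Rouch\'e's theorem there are $k$ zeros inside the circle. So $\cP_k(f)\ge k(k-1)(\log(1/(2nr))-C)=bn-O_k(\log n)$, which proves \eqref{eq:A}.
\end{proof}

\subsection{Approaching the minimal energy}

\begin{lemma}\label{lem:min}
For every $\xi>\xi_{\sf min}$ there is $C_\xi$ such that $\bP(X\le\xi n)\ge e^{-C_\xi n}$ for large $n$.
\end{lemma}

\begin{proof}
Consider a periodic configuration of distinct points $p\in\bC$ of density one. Let $U$ be the periodic mean zero solution of $\Delta U=2\pi(\sum_p\delta_p-1)$. By Green's formula, the renormalized energy of the configuration is
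\[
W=-\pi\operatorname*{avg}_p\ \lim_{z\to p}\big(U(z)-\log|z-p|\big).
\]
By \cite[Theorem 1.5]{BS}, $C_{\sf min}=\frac1\pi\min W+\frac12\log\pi+\log2$. By \cite[Theorem 1 and Lemma 1.3]{SS}, this minimum equals the infimum over periodic configurations.

We can write $U(z/\sqrt\pi)=\log|G_0(z)|-|z|^2/2$, where $G_0$ is entire with simple zeros of density $1/\pi$. The functions
\[
p_0=|G_0|e^{-|z|^2/2},\qquad q_0=|G_0'-\bar zG_0|e^{-|z|^2/2}
\]
are continuous and periodic, since $q_0=|\nabla p_0|$ off the zeros. Also $\log p_0$ has mean zero. By the results just quoted, we may choose the configuration so that
\[
\xi_0=\frac12-\operatorname*{avg}_{G_0(z)=0}\log q_0(z)=\frac12+\frac W\pi+\frac12\log\pi<\xi.
\]

We transplant $G_0$ to the sphere using the packing of Section \ref{ss:field}. Represent the point of $\Omega_i$ with coordinate $w$ by $y=\tau_i(1,w/\sqrt n)/\sqrt{1+|w|^2/n}$, and define $g\in H_n$ by
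\[
g(x)=\sum_i\int_{\Omega_i}\langle x,y\rangle^nG_0(w)e^{-|w|^2/2}\dd\nu(y).
\]
Then $|g|\le2\sup p_0$. Hence $\|g\|^2=O(n)$, and $g_\tau(0),g_\tau'(0)$ are bounded uniformly in $\tau,\ell,n$. In the chart $\tau_i$, the $i$th term tends to $\frac1\pi\int_\Omega e^{z\bar w-|w|^2}G_0(w)\dd m(w)$, while the same integral over $\bC$ is $G_0(z)$. The Gaussian decay of the kernel, \eqref{eq:recenter} and Cauchy's estimate give
\[
(|g_\tau(0)|,|g_\tau'(0)|)=(p_0(w),q_0(w))+O(e^{-c\ell})+o(1)
\]
whenever $\tau$ is centered at a point of $\Omega_i'$ with coordinate $w$.

Now add a small multiple of $f$. Since $f_\tau(0)$ and $f_\tau'(0)$ are independent standard Gaussians, the one-point Kac--Rice formula gives
\[
\frac1n\bE X(g+\eta f)=\frac12+\int\psi_\eta(|g_\tau(0)|,|g_\tau'(0)|)\dd\tau,
\]
where $\psi_\eta$ is the continuous function
\[
\psi_\eta(p,q)=\bE\log|p+\eta a_0|-\eta^{-2}e^{-p^2/\eta^2}\,\bE\big[|q+\eta a_0|^2\log|q+\eta a_0|\big].
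\]
As $n\to\infty$ and then $\ell\to\infty$, the integral tends to the mean of $\psi_\eta(p_0,q_0)$ over a period cell. As $\eta\to0$, the measure $\eta^{-2}e^{-p_0^2/\eta^2}m$ converges to $\pi\sum_{G_0(z)=0}q_0(z)^{-2}\delta_z$, so this mean tends to $\xi_0-\frac12$.

We may therefore fix $\eta$ and $\ell$ with $\limsup_n\frac1n\bE X(g+\eta f)<\xi$. Since $X\ge-Cn$ by \eqref{eq:pairs}, Markov's inequality gives $\bP(X(g+\eta f)\le\xi n)\ge c>0$. The relative entropy of the law $\mathbb Q$ of $g+\eta f$ with respect to the law of $f$ is
\[
{\rm Ent}=\|g\|^2+(n+1)(\eta^2-1-\log\eta^2)=O(n).
\]
The lemma follows from the entropy inequality $\mathbb Q(A)\log(1/\bP(f\in A))\le{\rm Ent}+\log2$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:ldp}}
By Proposition \ref{prop:joint} and the contraction principle, $X/n$ satisfies an LDP with the convex good rate function $I(\xi)=\inf_P\mathcal J(P,\xi)$. The form of $\mathcal J$ shows that $I(\xi+b)\le I(\xi)+b$ for $b\ge0$. Together with Lemma \ref{lem:min} and \eqref{eq:min}, this gives (i).

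Since $X/n\to0$ in probability, $I(0)=0$, and so $I(\xi)\le\xi$ for $\xi\ge0$. The bound $\bE e^X\le e^{3n}$ gives $I(\xi)\ge\xi-3$. This proves (iii).

For $t<1$, the bounds $X\ge-Cn$ and $\bE e^X\le e^{3n}$ verify the moment condition in Varadhan's lemma \cite[Theorem 4.3.1]{DZ}. For $t>1$, the LDP lower bound and (iii) show that the limit is infinite. This proves (iv).

By Theorem \ref{thm:main}, the functions $\frac1n\log\bE e^{tX}$ are analytic and uniformly bounded on a fixed complex disk. By (iv) and Vitali's theorem, $\Lambda$ is analytic near $0$, with $\Lambda'(0)=0$ and $\Lambda''(0)=c_*>0$. Since $I$ is convex, it is the Legendre transform of $\Lambda$. Thus $I(\Lambda'(t))=t\Lambda'(t)-\Lambda(t)$ for small $t$, and (ii) follows from the inverse function theorem.\qed

\section{Asymptotics of the variance. Proof of Proposition \ref{prop:variance}}\label{sec:variance}

We carry out the computation of \cite[Section 6]{MY} at finite $n$. Let $\mathsf L_j$ be the Laguerre polynomials. Jointly Gaussian standard complex variables $Z,Z'$ satisfy
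\[
\bE\big[\mathsf L_j(|Z|^2)\mathsf L_k(|Z'|^2)\big]=\mathbf 1_{j=k}\,|\bE Z\overline{Z'}|^{2j}.
\]
In $L^2(e^{-x}{\rm d}x)$ we have $x=\mathsf L_0-\mathsf L_1$, $\log x=-\gamma-\sum_{j\ge1}\mathsf L_j/j$ and $x\log x=\sum_{j\ge0}\beta_j\mathsf L_j$. Here $\beta_0=1-\gamma$, $\beta_1=\gamma-2$ and $\beta_j=1/(j(j-1))$ for $j\ge2$.

Take two points with $d(x,y)^2=s\in(0,n)$, and put
\[
\lambda=(1-s/n)^n,\qquad\omega=\frac{s(1-s/n)^{n-1}}{1-\lambda},\qquad
\vartheta=\frac{(1-s/n)^{n-2}(1-\lambda-s)^2}{(1-\lambda)^2(1-\omega)^2}.
\]
The squared modulus of the correlation of $f(x)$ and $f(y)$ is $\lambda$. Given $f(x)=0$, the variance of $f(y)$ is $1-\lambda$, and its squared correlation with $Df(x)$ is $\omega$. Given $f(x)=f(y)=0$, both derivatives have variance $1-\omega$, and their squared correlation is $\vartheta$. The measure $\nu$ makes $s$ uniform on $(0,n)$. Hence \eqref{eq:KR} with $k=1,2$ gives
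\[
\frac{{\sf Var}[X]}n=\bE\big[|a_0|^2\log^2|a_0|\big]+\frac14\int_0^n\Psi(\lambda,\omega,\vartheta)\dd s,
\]
where
\begin{align*}
\Psi&=\sum_{j\ge1}\frac{\lambda^j}{j^2}+2\sum_{j\ge1}\frac{\beta_j\omega^j}j-2\beta_0\log(1-\lambda)-\beta_0^2\\
&\quad+\frac{(1-\omega)^2}{1-\lambda}\Big[\big(\beta_0+\log(1-\omega)\big)^2+\big(\beta_1-\log(1-\omega)\big)^2\vartheta+\sum_{j\ge2}\beta_j^2\vartheta^j\Big].
\end{align*}
Since ${\sf Var}[X]/n\to c_*$, it suffices to show that the integral converges at rate $O(1/n)$. We compare the integrand with its pointwise limit on three ranges.

For $s\le1$, we use
\[
1-\lambda=s-\tfrac12(1-\tfrac1n)s^2+O(s^3),\qquad(1-\lambda)(1-\omega)=\tfrac12(1-\tfrac1n)s^2+O(s^3).
\]
So $(1-\lambda)/s$, $(1-\omega)/s$ and $\vartheta$ extend analytically in $(s,1/n)$ to a neighborhood of $[0,1]\times\{0\}$, where the first two are positive. The series in $\omega$ and $\vartheta$ are Lipschitz on $[0,1]$, and the series in $\lambda$ has derivative $O(1+|\log s|)$. Thus $\Psi$ differs from its limit by $O((1+\log^2s)/n)$.

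For $1\le s\le n^{1/3}$, each of $\lambda,\omega,\vartheta$ differs from its limit by $O(s^4e^{-s}/n)$. Here $\lambda$ and $\omega$ stay away from $1$, so $\Psi$ is Lipschitz and obeys the same bound.

For $s\ge n^{1/3}$, all three quantities and their limits are $O(s^2e^{-s/2})$, and $\Psi(0,0,0)=0$. Integrating the three bounds completes the proof.\qed

\end{document}
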